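# High-level upcrossings of piecewise-deterministic Markov processes with two-sided jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovkov and Last proved that the upcrossings of a high level by a piecewise-deterministic Markov process converge to a geometrically compound Poisson process, in three scenarios in which jumps at high levels go only against the drift. We remove this one-sidedness. The limit is still compound Poisson, but its cluster law is in general not geometric. We identify this law and its cluster rate, covering light, exponential-type and heavy tails, and show that the limit can fail to exist without a tail condition. We also extend the one-sided theorem and correct one of its constants.

## 1. Introduction

Let $X$ be a real-valued Markov process that follows $\dot x=\mu(x)$ between jumps and jumps at rate $\lambda(x)$, with jump-size law $J(x,\cdot)$. Borovkov and Last [1, Theorem 4.5] showed that its upcrossings of a level $b\to\infty$, scaled to unit intensity, converge to a compound Poisson process $\Pi_\rho$ with geometric clusters. They treat three scenarios: $\mu\to-\infty$; $\lambda\to\infty$; and convergent $\mu,\lambda,J$.

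In each scenario the jumps at high levels go only against the drift. Every upcrossing is then paired with a continuous crossing, at which $X$ regenerates, and this is why the clusters are geometric. With two-sided jumps the pairing is lost.

To my knowledge, [1] remains the strongest limit theorem for these crossings. The related work is as follows.

- The later Rice formulas for jump processes [2, 3] concern mean numbers of crossings.
- Regenerative theory [4, 5] gives compound Poisson approximations in terms of the law of the count in one cycle, which must then be found.
- For exceedances of discrete-time chains, clusters are described by a tail chain, assuming a domain-of-attraction condition and a condition excluding late returns [6, 7].
- First passage of Lévy processes over high levels is understood under Cramér's condition or convolution equivalence [8, 9]. Stationary tails of asymptotically homogeneous chains in the Cramér case are studied in [10].

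This paper proves the following.

1. A limit theorem for all upcrossings with **two-sided jumps**, with an identified cluster law and an explicit cluster rate (Theorem 1). Theorem 2 verifies its tail hypothesis from the jump law. Neither a rate of convergence of the characteristics, nor subexponentiality, nor convolution equivalence is needed.
2. The limit can be non-geometric, and some tail hypothesis is indispensable (Section 9).
3. Continuous crossings have a geometric limit even with two-sided jumps (Theorem 3). This result contains the three scenarios of [1], corrects the value of $\rho$ given there for positive drift, and also treats the critical case.

## 2. Setting and results

The process is that of [1, Section 2]. In particular $\mu$ and $\lambda$ are locally bounded, the flow is unique, $J(x,\{0\})=0$, and there is no explosion. Throughout we assume:

**(A)** $X$ has an ergodic stationary law $\pi$ with $\int\lambda\,d\pi<\infty$. For some $u$, the drift $\mu$ has constant strict sign on $(u-1,\infty)$, and every $b\ge u$ is crossed continuously at a stationary rate $\nu(b)>0$.

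(Ergodicity is implicit in [1, Lemma 4.12].)

For $b\ge u$ let $U_b=[b,\infty)$ if $\mu(b)>0$, and $U_b=(b,\infty)$ if $\mu(b)<0$. An *upcrossing* of $b$ is an entrance to $U_b$, and a *downcrossing* is an exit. Let $N_+^b$ count upcrossings, with stationary rate $\nu_+(b)$, and let $N^b$ count continuous crossings. Put
$$M^b(t)=N^b_+(t/\nu_+(b)),\qquad M^b_c(t)=N^b(t/\nu(b)).$$
Let $\tau_b>0$ be the first continuous crossing of $b$. Write $\tau=\tau_u$ and $\gamma(b)=P_b(\tau_b<\tau)$.

Weak convergence of random measures is denoted by $\Rightarrow$. All our limits hold under every initial law for which $\tau<\infty$ a.s. By ergodicity this includes $\pi$ and every starting point $x\ge u$.

For a non-increasing sequence $q_j\ge0$, $j\ge 0$, with $\sum q_j\le1$, let $\Pi[q]$ be the compound Poisson process in which clusters of size $k$ arrive at rate $q_{k-1}-q_k$. Its cluster rate is $q_0$ and its intensity is $\sum q_j$. The choice $q_j=(1-\rho)\rho^j$ gives $\Pi_\rho$.

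### Hypotheses

Below, $H$ is a finite, non-increasing, integrable function on $[0,\infty)$.

- **(H1)** For some measurable $r>0$, as $x\to\infty$, $m(x):=\mu(x)/r(x)\to m\in\mathbb R$, and $\Lambda_x:=\lambda(x)J(x,\cdot)/r(x)$ converges weakly to a finite measure $\Lambda$, with $(m,\Lambda)\ne(0,0)$.
- **(H2)** $\Lambda_x[y,\infty)\le H(y)$ for all $y\ge0$ and large $x$, and $\kappa:=-m-\int z\,\Lambda(dz)>0$.
- **(H3)** $\Lambda_x(-\infty,-y]\le H(y)$ for all $y\ge0$ and large $x$.
- **(H4)** If $m=0$, then $\Lambda$ is not carried by a lattice $d\mathbb Z$.

Let $L$ be the Lévy process with linear drift $m$ and jump measure $\Lambda$, started at $0$. Put
$$S=\sup_{t\ge0}L_t,\qquad \psi(s)=ms+\int(e^{sz}-1)\Lambda(dz),\qquad \theta_*=\sup\{s\ge0:\psi(s)\le0\}.$$
Write $m^\pm=\max(\pm m,0)$. For $\theta\ge0$ define a probability law $D_\theta$ on $(-\infty,0]$ by
$$c_\theta D_\theta(A)=m^-\delta_0(A)+\int_0^\infty e^{-\theta x}\Lambda(A-x)\,dx,\qquad c_\theta=m^-+\int_0^\infty e^{-\theta x}\Lambda(-\infty,-x)\,dx .$$
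Let $f_j(y)$ be the probability that $y+L$ passes from $(-\infty,0]$ to $(0,\infty)$ exactly $j$ times, and set
$$q_j(\theta)=\int f_j(y)\,D_\theta(dy).$$
Finally, consider the ratio condition
$$\nu_+(b+x)/\nu_+(b)\to e^{-\theta x}\quad\text{for every }x\in\mathbb R.\tag{R$_\theta$}$$

### Results

**Theorem 1.** Assume (H1)–(H4). Suppose (R$_\theta$) holds along a sequence $b\to\infty$, for some $\theta\in[0,\infty)$. Then $\theta\le\theta_*$ and, along this sequence,
$$M^b\Rightarrow\Pi[q(\theta)].$$
The limit has intensity one. Its cluster rate $q_0(\theta)$ is continuous in $\theta$, and
$$q_0(0)=1-\frac{m^++\int z^+\Lambda(dz)}{m^-+\int z^-\Lambda(dz)},\qquad q_0(\theta)=\frac{-\psi(\theta)\,Ee^{\theta S}}{\theta\,c_\theta}\quad(0<\theta<\theta_*).\tag{1}$$
In particular, the first upcrossing time, multiplied by $q_0(\theta)\nu_+(b)$, is asymptotically standard exponential.

**Theorem 2.** Assume (H1)–(H4). Then (R$_{\theta_*}$) holds as $b\to\infty$, and so $M^b\Rightarrow\Pi[q(\theta_*)]$, in each of the following cases.

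- **(T1)** $\sup_x\int e^{s_1z}J(x,dz)<\infty$ for some $s_1>\theta_*$.
- **(T2)** $\Lambda(t,\infty)>0$ for all $t$, and there is $\alpha\ge0$ such that for each $y$,
$$J(x,(t+y,\infty))/J(x,(t,\infty))\to e^{-\alpha y}\quad(t\to\infty),\quad\text{uniformly in }x.$$

If $\theta_*=0$, the same conclusions hold with no further tail assumption, as $b\to\infty$ through a set of Lebesgue density one.

The one-sided situations of [1] are:

- **(O−)** $\mu<0$ on $[u,\infty)$, and no negative jump starts there.
- **(O+)** $\mu>0$ on $[u,\infty)$, and no positive jump lands there.

**Theorem 3.**

(a) Assume (H1), (H2), $m\ne0$, and either (H3) or (O+). Then $M_c^b\Rightarrow\Pi_\rho$, where $\rho=P(L_t=0\text{ for some }t>0)$. Explicitly,
$$\frac{\rho}{1-\rho}=\sum_{n\ge1}\frac1{n!}\int_{\{z/m<0\}}|z/m|^n e^{-\Lambda(\mathbb R)|z/m|}\,\Lambda^{*n}(dz).\tag{2}$$

(b) Under the assumptions of (a), also $M^b\Rightarrow\Pi_\rho$ in these cases:

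- (O−) holds, or $m<0$ and $\Lambda(-\infty,0]=0$. Here $\rho=|m|^{-1}\int z\,\Lambda(dz)$.
- (O+) holds. Here $\rho=m^{-1}\int|z|e^{\theta_*z}\Lambda(dz)$.

(c) Assume (O+), $\mu(x)/\lambda(x)\to0$ and $\lim_{\varepsilon\downarrow0}\limsup_{x\to\infty}J(x,(-\varepsilon,0))=0$. Then $M^b\Rightarrow\Pi_0$.

(d) Assume (H1), $m\ne0$ and $EL_1=0$. Then $\gamma(b)\to1$, and $(1-\gamma(b))M_c^b(\cdot/(1-\gamma(b)))$ converges to a rate-one compound Poisson process with standard exponential marks. Under (O−) or (O+) the same holds for $M^b$.

**Comparison with [1].** Assumption 4.1 there is the case $r=|\mu|$, $m=-1$, $\Lambda=0$ of (b). Assumption 4.3 is a case of (b) with $r=1$. Assumption 4.2, with a strictly negative dominating jump as the proof there requires, is a case of (c).

For positive drift, the arXiv version of [1] states $\rho=1-\theta_*m/\Lambda(\mathbb R)$. This agrees with (b) for exponential jumps, but not in general. For $m=1$ and $\Lambda=2\delta_{-1}$ it gives $e^{-\theta_*}\approx0.203$, whereas (b) gives $2e^{-\theta_*}\approx0.406$. As a direct check, exactly one jump in $[0,1]$ forces a return to $0$, so $\rho\ge2e^{-2}\approx0.271$.

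## 3. Reduction to one cycle

The continuous crossings of $u$ cut the path into i.i.d. cycles of mean length $1/\nu(u)$. Every stationary rate equals $\nu(u)$ times the corresponding mean per cycle.

For $b>u$, let $K_b$ be the number of upcrossings of $b$ in a cycle. It equals the number of downcrossings. Let $K_b^c$ be the number of continuous crossings. Since these go in only one direction, $K_b$ is at most the number of jumps in the cycle. Also $K_b=0$ for large $b$. By dominated convergence,
$$\epsilon_b:=E_uK_b=\nu_+(b)/\nu(u)\to0 .$$
Put $q_j^b=P_u(K_b>j)/\epsilon_b$. The following criterion uses only (A). Its proof is the standard regenerative argument, as in [4].

**Proposition 4.** Along any sequence $b\to\infty$:

(i) $M^b$ converges if and only if each $q_j^b$ has a limit $q_j$, and then $M^b\Rightarrow\Pi[q]$.

(ii) $M_c^b$ converges if and only if $\gamma(b)$ has a limit $\rho$, and then $M_c^b\Rightarrow\Pi_\rho$, where $\Pi_1=0$. If $\rho=1$, the rescaled convergence in Theorem 3(d) holds. Under (O−) or (O+), these statements also hold for $M^b$.

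*Proof.* Let $W_b(t)$ be the number of upcrossings in the first $\lfloor t/\epsilon_b\rfloor$ cycles after $\tau$. For $0\le z<1$,
$$Ez^{W_b(t)}=\Big(1-\epsilon_b(1-z)\sum_jq_j^bz^j\Big)^{\lfloor t/\epsilon_b\rfloor}.$$
If $q_j^b\to q_j$ for all $j$, this tends to $\exp\{-t\sum_k(q_{k-1}-q_k)(1-z^k)\}$. As $W_b$ has independent increments, its finite-dimensional laws converge to those of $\Pi[q]$.

For large $b$ there is no crossing before $\tau$. By the law of large numbers for cycle lengths, $W_b(t-\varepsilon)\le M^b(t)\le W_b(t+\varepsilon)$ with probability tending to one. The two bounds differ with probability at most $2\varepsilon+o(1)$. Hence $M^b\Rightarrow\Pi[q]$. The converse follows by passing to subsequences, since $\Pi[q]$ determines $q$.

The strong Markov property gives $P_u(K_b^c>j)/E_uK_b^c=(1-\gamma(b))\gamma(b)^j$, so the same argument proves the first claim of (ii).

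If $\gamma(b)\to1$, then $(1-\gamma(b))K_b^c$, conditioned to be positive, converges to a standard exponential variable. Repeat the argument with these summands, replacing $\epsilon_b$ by $P_u(K_b^c>0)=(1-\gamma(b))\nu(b)/\nu(u)$.

Finally, $K_b=K_b^c$ under (O−) or (O+). ∎

Let $D^b$ be the law of $X-b$ just after a typical downcrossing. That is, $\epsilon_bD^b(A)$ is the mean number of downcrossings per cycle that land in $b+A$. Let $f_j^b(y)$ be the $P_{b+y}$-probability of exactly $j$ upcrossings of $b$ before $\tau$.

A cycle has a downcrossing followed by exactly $j$ upcrossings if and only if $K_b>j$, and this downcrossing is unique. The strong Markov property at downcrossings therefore gives
$$q_j^b=\int f_j^b(y)\,D^b(dy).\tag{3}$$
We find the limit of $f_j^b$ in Section 4, and that of $D^b$ in Sections 5 and 6.

## 4. Behaviour at high levels

Under (H1) we may take $r=|\mu|+\lambda$, since this only multiplies $(m,\Lambda)$ by a constant. Let $Y$ be $X$ run on the clock $\int r(X_t)\,dt$, until it leaves $(u,\infty)$. It has the same crossings as $X$. Its drift is $m(x)$ and its jump measure is $\Lambda_x$, with $|m(x)|+\Lambda_x(\mathbb R)=1$.

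Construct $Y$ from a rate-one Poisson process of *rings* and independent uniform variables $V_i$. At the $i$th ring, from state $x$, it jumps by $Q_x(V_i)$, where $Q_x$ is the quantile function of $\Lambda_x+|m(x)|\delta_0$. Construct $L$ in the same way from the limiting quantile function $Q$. Almost surely $Q_x(V_i)\to Q(V_i)$ as $x\to\infty$. Induction over the rings gives:

**(C)** As $Y_0\to\infty$, the values of $Y-Y_0$ just before and just after each fixed ring converge a.s. to those of $L$. Both processes are monotone between rings.

Now assume (H2). Let $\bar L$ have drift $\sup_{x\ge a}m(x)$ and jumps $\sup_{x\ge a}Q_x(V_i)$. These jumps have upper tail at most $H$, and they decrease to $Q(V_i)$ as $a\to\infty$. So we can fix $a\ge u+2$ with $E\bar L_1<0$, large enough that the assumed bounds by $H$ hold on $[a,\infty)$.

Write $\zeta_y=\inf\{t:Y_t<y\}$. Up to time $\zeta_a$, the increments of $Y$ are at most those of $\bar L$. Put
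$$T_b=\inf\{t\ge0:X_t\ge b\},\qquad h(b)=\nu(u)P_u(K_b>0).$$
The function $h$ is positive and non-increasing, and $h\le\nu_+$. From here on, $C$ denotes a finite constant that may change.

**Lemma 5.** Assume (H1)–(H3). Then:

(i) $\displaystyle\lim_{R\to\infty}\limsup_{b\to\infty}\sup_{a\le x\le b-R}P_x(T_b<\tau)=0$. This also holds with (O+) in place of (H3).

(ii) $\int_{[y,y+1]}r\,d\pi\le Ch(y)$ for all large $y$.

*Proof.* (i) From $x\le b-R$, the probability of reaching $b$ before $\zeta_a$ is at most $P(\sup\bar L\ge R)$, which tends to $0$ as $R\to\infty$.

Under (O+), any later passage to $b$ goes continuously through $a$. Since $P_a(T_b<\tau)\to0$, the claim follows in that case.

Under (H3), choose $t_0$ with $P(\bar L_t<-1\text{ for all }t\ge t_0)\ge\frac12$. By the strong Markov property, the expected time that $Y$ spends in any unit interval before $\zeta_a$ is at most $2t_0$. The compensation formula then gives, for $x\ge a'>a$,
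$$P_x(Y_{\zeta_{a'}}<a)\le 2t_0\sum_{k\ge0}H(a'-a+k).\tag{4}$$
The right side tends to $0$ as $a'\to\infty$. It therefore suffices to show that, for fixed $a'$, $P_x(T_b<\tau)\to0$ uniformly in $x\in[a,a']$.

By (A) and uniqueness, the flow traverses $[a-1,a'+1]$ in finite time, and $\lambda$ is bounded there. Given $\varepsilon>0$, there is thus a finite subset of this interval which, from every $x\in[a,a']$, is reached before the first jump with probability at least $1-\varepsilon$. For each of its points $z$ we have $P_z(T_b<\tau)\to0$, because $\tau<\infty$ a.s. This proves (i).

(ii) Choose $R$ so that the upper limit in (i) is less than $\frac12$, and $t_1$ so that $P(\bar L_{t_1}<-R-1)>\frac34$. Let $y$ be large and start in $[y,y+1]$. By (C), with probability at least $\frac12$ the process $Y$ stays above $a$ until $t_1$ and is then below $y-R$. From there it avoids $[y,\infty)$ until $\tau$ with probability at least $\frac12$. Hence, by the strong Markov property,
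$$\sup_xE_x\int_0^\tau r(X_t)\mathbf 1_{[y,y+1]}(X_t)\,dt\le4t_1 .$$
Apply this bound at the first upcrossing of $y$ in a cycle. ∎

**Lemma 6.** Assume (H1), (H2), and either (H3) or (O+). Let $b\to\infty$ and $y_b\to y$ with $b+y_b\notin U_b$. Then $f_j^b(y_b)\to f_j(y)$ for all $y<0$ outside a fixed countable set, and also for $y=0$ if $m<0$. If $m\ne0$, then $\gamma(b)\to P(L_t=0\text{ for some }t>0)$.

*Proof.* The values of $y+L$ just before and just after the rings are a.s. nonzero. This holds for every $y$ if $m\ne0$, because ring times have densities. If $m=0$, it holds for all but countably many $y$.

By (C), for each $k$, the numbers of upcrossings up to the $k$th ring made by $Y-b$ and by $y+L$ eventually agree. The same is true of the numbers of continuous crossings, also when both processes start at $0$ and $m\ne0$.

Since $L_t\to-\infty$, given $R$ we can choose $k$ so that, with probability close to one, $y+L<-R-1$ from the $k$th ring on. By Lemma 5(i), applied at that ring, further crossings by $X$ before $\tau$ have arbitrarily small probability when $R$ and then $b$ are large. ∎

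## 5. The stationary law seen from a high level

In Sections 5–7 we assume (H1)–(H4). We translate $\pi$, take a subsequential limit, and solve a convolution equation. Korshunov [11] used this scheme for renewal measures of transient chains. Here an additional term records jumps arriving from far below.

Let $I_+(y)$ and $I_-(y)$ be the stationary rates of up- and downcrossings of $y$ made by jumps. Crossings alternate and the continuous ones go one way, so $\nu_+=\max(I_+,I_-)$. Rice's formula [1, Theorem 3.1 and (3.3)] states that $\mu(y)\pi(dy)=(I_-(y)-I_+(y))\,dy$ on $(u,\infty)$. Hence on this half-line
$$\nu_+(y)\,dy=\mu^-(y)\pi(dy)+I_-(y)\,dy=\mu^+(y)\pi(dy)+I_+(y)\,dy.\tag{5}$$

Define
$$\eta_b(dx)=\frac{r(b+x)\,\pi(b+dx)}{\nu_+(b)},\qquad v_b(x)=\frac{\nu_+(b+x)}{\nu_+(b)},\qquad I^b_\pm(x)=\frac{I_\pm(b+x)}{\nu_+(b)}.$$
For $x>-R$, let $B_{b,R}(x)$ be the rate of jumps from $(-\infty,b-R)$ into $U_{b+x}$, divided by $\nu_+(b)$. It is non-increasing in $x$ and in $R$. By Lemma 5(ii), when $b+x$ is large,
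$$\eta_b[x,x+1]\le C\,h(b+x)/\nu_+(b).\tag{6}$$
The right side is at most $Cv_b(x)$. It is also at most $C$ when $x\ge0$.

Introduce the finite measures
$$\chi^+(dz)=m^+\delta_0(dz)+\mathbf 1_{\{z>0\}}\Lambda(z,\infty)\,dz,\qquad \chi^-(dz)=m^-\delta_0(dz)+\mathbf 1_{\{z<0\}}\Lambda(-\infty,z)\,dz .$$
With the notation $\hat\chi(s)=\int e^{sz}\chi(dz)$,
$$\hat\chi^-(\theta)=c_\theta,\qquad \hat\chi^-(0)-\hat\chi^+(0)=\kappa,\qquad s\big(\hat\chi^+(s)-\hat\chi^-(s)\big)=\psi(s).\tag{7}$$

**Lemma 7.** Suppose that along a sequence $b\to\infty$ the measures $\eta_b$ are uniformly bounded on each compact set. Then so are the functions $v_b$. Along a subsequence, $\eta_b\to\eta$ vaguely and $v_b\to v$ a.e., and the finite non-increasing limit $B(x)=\lim_R\lim_bB_{b,R}(x)$ exists, with $R\to\infty$ along a suitable sequence. These limits satisfy
$$v(x)\,dx=\eta*\chi^-(dx)=\eta*\chi^+(dx)+B(x)\,dx.\tag{8}$$
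If $\eta$ has no atoms, then for every $x$,
$$v_b(x)\to\max\Big\{\int_{y>x}\Lambda(-\infty,x-y)\,\eta(dy),\ \int_{y<x}\Lambda(x-y,\infty)\,\eta(dy)+B(x)\Big\}.\tag{9}$$

*Proof.* We have $I_-^b(x)\le\int_{y\ge x}H(y-x)\,\eta_b(dy)$. By (6), this is locally uniformly bounded, and the contribution of $y>R$ tends to $0$ as $R\to\infty$, uniformly in large $b$.

By (5), $\int_{x-1}^xv_b$ is then locally uniformly bounded. For $x>1-R$, monotonicity of $B_{b,R}$ gives
$$I_+^b(x)\le\eta_b[-R,x]+B_{b,R}(x)\le\eta_b[-R,x]+\int_{x-1}^xv_b(y)\,dy .$$
So $v_b=\max(I^b_+,I^b_-)$ is locally uniformly bounded.

Take a vague limit $\eta$ and a sequence $R\to\infty$ with $\eta\{\pm R\}=0$. By Helly's theorem and a diagonal argument, we may assume that each $B_{b,R}$ converges pointwise as $b\to\infty$. Monotonicity in $R$ then gives $B$.

By (H1), $\eta_b(dy)\Lambda_{b+y}(dz)$ converges weakly to $\eta(dy)\Lambda(dz)$ on $[-R,R]\times\mathbb R$. Suppose the latter measure charges neither $\{y=x\}$ nor $\{y+z=x\}$. Letting $b\to\infty$ and then $R\to\infty$ shows that $I_-^b(x)$ and $I_+^b(x)$ converge to the two entries in (9). The supposition excludes only countably many $x$, and none if $\eta$ has no atoms. Finally, (8) follows from (5) by bounded convergence. ∎

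## 6. Proof of Theorem 1

We use Wiener's theorem [12, Chapter 9] in the following form. If $g$ is bounded and continuous, and $g*\chi=0$ for every $\chi$ in a family of finite measures whose Fourier transforms have no common real zero, then $g=0$.

**Step 1: $\eta_b\to c_\theta^{-1}e^{-\theta x}dx$.** By (6) and (R$_\theta$), Lemma 7 applies to every subsequence, with $v(x)=e^{-\theta x}$. Moreover $\eta(x,x+1)\le Ce^{-\theta x}$ for all $x$. So for $\phi\in C_c(\mathbb R)$ the function
$$g=\big(e^{\theta x}\eta(dx)-c_\theta^{-1}dx\big)*\phi$$
is bounded and continuous. By (8), its convolution with $e^{\theta z}\chi^-(dz)$ vanishes. We must show that $g=0$.

Let $\theta>0$ and $s=\theta+it$. Then
$$\operatorname{Re}\big(s\hat\chi^-(s)\big)=m^-\theta+\int_{z<0}(1-e^{\theta z}\cos tz)\,\Lambda(dz).$$
This is positive, because $\kappa>0$ forces $m<0$ or $\Lambda(-\infty,0)>0$. Wiener's theorem gives $g=0$.

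Let $\theta=0$. Convolving the second equality in (8) with $\chi^-$ gives $B*\chi^-=\kappa$. Since $B$ is monotone with values in $[0,1]$, letting $x\to\pm\infty$ shows that $B\equiv\kappa/c_0$. Then (8) gives $g*\chi^+=0$ as well.

Now $\hat\chi^-(0)>0$. For $t\ne0$ we have $\psi(it)\ne0$: if its real part vanishes, then $\Lambda$ is carried by $(2\pi/t)\mathbb Z$ and $\psi(it)=imt$, which is nonzero by (H4). By (7), the Fourier transforms of $\chi^+$ and $\chi^-$ have no common zero, so again $g=0$.

Inserting $\eta$ in (8) gives $\hat\chi^+(\theta)\le\hat\chi^-(\theta)$. Thus $\psi(\theta)\le0$, and $\theta\le\theta_*$.

**Step 2: convergence.** By the compensation formula, the part of $D^b$ due to jumps is the image under $(x,z)\mapsto x+z$ of
$$\mathbf 1\{b+x\in U_b,\ b+x+z\notin U_b\}\,\eta_b(dx)\,\Lambda_{b+x}(dz).$$
The remaining mass of $D^b$ sits at $0$. Step 1, together with the weak convergence and the tail estimate in the proof of Lemma 7, shows that $D^b\to D_\theta$ weakly.

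The law $D_\theta$ is absolutely continuous on $(-\infty,0)$, and has an atom at $0$ only if $m<0$. So (3), Lemma 6 and the extended continuous mapping theorem give $q_j^b\to q_j(\theta)$. Proposition 4 yields $M^b\Rightarrow\Pi[q(\theta)]$. Since $L_t\to-\infty$, we have $\sum_jq_j(\theta)=1$. The statement on the first upcrossing follows from $P(M^b(t)=0)\to e^{-q_0(\theta)t}$.

**Step 3: the cluster rate.** This step concerns only $L$. The law $D_\theta$ is continuous in $\theta$ in total variation, so $q_0$ is continuous.

Let $\psi(\theta)\le0$, and start $x+L$ from the infinite measure $e^{-\theta x}dx$. (For $\theta=0$ this device is used for random walks in [13], where the analogue of $D_0$ appears.) At time $t$ the resulting measure is $e^{t\psi(\theta)}e^{-\theta x}dx$. The landing points of downcrossings of $0$ during $(0,1]$ have intensity measure
$$c_\theta D_\theta\int_0^1e^{t\psi(\theta)}\,dt .$$
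For jumps this is the compensation formula. For continuous downcrossings it is the change of variables $x=-L_t$ between jumps. By the strong Markov property, a fraction $q_0(\theta)$ of these downcrossings is followed by no upcrossing.

Let $S'=\sup_{t\ge1}(L_t-L_1)$, a copy of $S$ independent of $L_1$. Up to a null set, a last downcrossing occurs in $(0,1]$ exactly when $L_1+S'<-x<S$. Therefore
$$c_\theta\,q_0(\theta)\int_0^1e^{t\psi(\theta)}\,dt=E\int_{L_1+S'}^Se^{\theta y}\,dy.\tag{10}$$

We have $|S-S'|\le\sup_{t\le1}|L_t|$, which is integrable. Truncating $S$ and $S'$ at the same level and using dominated convergence gives $E(S-S')=0$. So for $\theta=0$, (10) reads $c_0q_0(0)=\kappa$. This is the first formula in (1).

For $0<\theta<\theta_*$, convexity gives $\psi(\theta)<0$. Hence $Ee^{\theta S}\le E\sup_{t\le1}e^{\theta L_t}\sum_{n\ge0}e^{n\psi(\theta)}<\infty$. The right side of (10) equals $(1-e^{\psi(\theta)})Ee^{\theta S}/\theta$, and the second formula follows. ∎

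## 7. Proof of Theorem 2

We use Deny's theorem [14] in the following form. Let $F$ be a probability law on $\mathbb R$ not carried by a lattice $d\mathbb Z$. Then every continuous $g\ge0$ with $g=g*F$ is a linear combination of the at most two functions $e^{-sx}$, $s\in\mathbb R$, for which $\hat F(s)=1$.

Under (T2), letting $x\to\infty$ gives $\Lambda(t+1,\infty)\ge(e^{-\alpha}-o(1))\Lambda(t,\infty)>0$ for $t$ outside a countable set. So $\psi(s)=\infty$ for $s>\alpha$, and $\theta_*\le\alpha$. In the other two cases put $\alpha=\theta_*$. Thus $\theta_*\le\alpha<\infty$ in all cases.

**Step 1: a lower bound for $h$.** We claim that for each $s>\theta_*$ there are $C$ and $a_1$ with
$$h(y)\le Ce^{s(b-y)}h(b)\qquad(a_1\le y\le b).\tag{11}$$

There is an integer $n\ge1$ with $P(S>n)>e^{-sn}$. Otherwise $Ee^{s'S}<\infty$ for $\theta_*<s'<s$, and then $S\ge L_1+S'$ forces $\psi(s')\le0$, a contradiction.

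By (C), from every large $x$ the process exceeds $x+n$ before $\tau$ with probability at least $e^{-sn}$. Applying this at the first upcrossing of $y$ gives $h(y+n)\ge e^{-sn}h(y)$ for large $y$. Since $h$ is monotone, (11) follows.

Together with (6) and $h\le\nu_+$, this gives
$$\eta_b[x,x+1]\le C(1+e^{-sx})\quad(x\ge a_1-b),\qquad 1/\nu_+(b)\le Ce^{sb}.\tag{12}$$
So Lemma 7 applies to every sequence of levels. We work along a subsequence that it provides.

**Step 2: $B(x)=B(0)e^{-\alpha x}$.** Under (T2) this is immediate. The tail relation also holds for closed half-lines, and all jumps counted in $B_{b,R}$ start at distance more than $R$ below $b$.

Under (T1), $J(y,[t,\infty))\le Ce^{-s_1t}$. Take $\theta_*<s<s_1$ in (12), and treat starting points above and below $a_1+1$ separately. For fixed $x$ this gives
$$B_{b,R}(x)\le C\sum_{k\ge R-1}e^{(s-s_1)k}+Ce^{(s-s_1)b}\int\lambda\,d\pi .$$
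Hence $B=0$.

Finally let $\theta_*=0$, with no other assumption. By (11), $\log h(b)=o(b)$. So for each $n$ the nonnegative function $\log h(b-n)-\log h(b+n)$ has Cesàro limit zero. Markov's inequality and a diagonal argument give a set of density one along which $h(b+x)/h(b)\to1$ for all $x$. Take the levels from this set, and fix $x<x'$.

The quantity $\nu_+(b)\big(B_{b,R}(x)-B_{b,R}(x')\big)$ is the rate of jumps from below $b-R$ into $U_{b+x}\setminus U_{b+x'}$. Split these jumps into two classes.

- Suppose the jump is not the first upcrossing of $b+x$ in its cycle. After the preceding upcrossing, the path fell below $b-R$ and came back. By (4) with $a'=b-R$ and Lemma 5(i), such jumps have rate at most $(\varepsilon_R+o(1))\nu_+(b+x)$, where $\varepsilon_R\to0$ as $R\to\infty$.
- Suppose it is the first. By Lemma 5(i), for a fixed large $R_0$, the cycle then fails to reach $b+x'+R_0$ with probability at least $\frac12$. So such jumps have rate at most $2\big(h(b+x)-h(b+x'+R_0)\big)=o(\nu_+(b))$.

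Since $v_b(x)$ is bounded, $B(x)=B(x')$, as required.

**Step 3: solving (8).** Let $0\le\phi\in C_c^\infty(\mathbb R)$ with $\int\phi=1$, and put $g=\eta*\phi$. Fix $s>\theta_*$. By (12), $0\le g(x)\le C(1+e^{-sx})$.

Choose $\ell>\Lambda(\mathbb R)+|m|(s+\alpha)$ and put $\Lambda_1=\Lambda+(\ell-\Lambda(\mathbb R))\delta_0$. As distributions, $(\chi^--\chi^+)'=\Lambda_1-\ell\delta_0-m\delta_0'$. Convolving (8) with $\phi'$ therefore gives
$$\ell g+mg'=g*\Lambda_1+\beta e^{-\alpha x},\qquad \beta=\alpha B(0)\int e^{\alpha y}\phi(y)\,dy\ge0 .$$
All terms are finite because $\eta*\chi^\pm$ are locally finite.

Evaluate this identity at $x-mt$, multiply by $e^{-\ell t}$, and integrate over $t>0$. The boundary term at infinity vanishes by the choice of $\ell$, so
$$g=g*F+\beta_1e^{-\alpha x},\qquad\beta_1=\beta/(\ell-m\alpha).$$
Here $F$ is the law of $mT+Z$, where $T$ is exponential with rate $\ell$ and $Z$ is independent with law $\Lambda_1/\ell$. By (H4), $F$ is not carried by a lattice. Moreover,
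$$\hat F(w)=1+\frac{\psi(w)}{\ell-mw}\quad\text{if }mw<\ell,\qquad \hat F(w)=\infty\quad\text{otherwise}.$$
By convexity and $\kappa>0$, the real solutions of $\hat F(w)=1$ lie in $\{0,\theta_*\}$.

If $\beta>0$, iteration gives $g(x)\ge\beta_1e^{-\alpha x}\sum_{n\ge0}\hat F(\alpha)^n$. So $\hat F(\alpha)<1$, whence $\psi(\alpha)<0$ and $\alpha=\theta_*$. Deny's theorem then applies to the nonnegative function $g-\beta_1e^{-\alpha x}/(1-\hat F(\alpha))$.

If $\beta=0$, Deny's theorem applies to $g$ itself, and either $B=0$ or $\alpha=\theta_*=0$.

In both cases $B(x)=B(0)e^{-\theta_*x}$, and $g$ lies in the span of $e^{-\theta_*x}$ and $1$. Letting $\phi$ run through an approximate identity, we obtain
$$\eta(dx)=(A_1e^{-\theta_*x}+A_2)\,dx .$$
If $\theta_*>0$, letting $x\to\infty$ in (8) gives $A_2\kappa=0$. So $\eta$ is always a multiple of $e^{-\theta_*x}dx$.

By (9), $v_b(x)$ converges for every $x$ to a fixed multiple of $e^{-\theta_*x}$. That multiple is $1$, because $v_b(0)=1$. Every subsequence has a further subsequence with this limit, so (R$_{\theta_*}$) holds. ∎

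## 8. Proof of Theorem 3

**(a)** The convergence follows from Lemma 6 and Proposition 4.

The number of returns of $L$ to $0$ has mean $\rho/(1-\rho)$. Suppose the first $n$ jumps of $L$ sum to $z$. A return occurs between jumps $n$ and $n+1$ exactly when $t=-z/m>0$ and there are $n$ jumps in $[0,t]$. Summing these Poisson probabilities gives (2).

**(b)** Under (O−) or (O+), apply Proposition 4(ii). If $m<0$ and $\Lambda(-\infty,0]=0$, then by (6),
$$I_-^b(0)\le C\sum_{k\ge0}\min\Big\{H(k),\ \sup_{x\ge b}\Lambda_x(-\infty,0]\Big\}\to0 .$$
So $D^b\to\delta_0$. By (3) and Lemma 6, $q_j^b\to f_j(0)=(1-\rho)\rho^j$.

If $m<0$ and $L$ has no negative jumps, then $D_0=\delta_0$. Step 3 of Section 6 gives $1-\rho=q_0(0)=\kappa/|m|$, which is the first formula.

Under (O+), $\theta_*$ is the positive root of $\psi$. Change measure by the martingale $e^{\theta_*L_t}$. It equals $1$ at the first return to $0$, so $\rho$ is unchanged. The new process has drift $m$, jump measure $e^{\theta_*z}\Lambda(dz)$ and mean $\psi'(\theta_*)>0$. The first formula, applied to its negative, gives the second.

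**(c)** Fix $p\in(0,1)$. Choose $\varepsilon>0$ with $J(x,(-\infty,-\varepsilon])\ge1-p$ for large $x$, and then $s>0$ with $e^{-s\varepsilon/2}\le p$. Since $\mu/\lambda\to0$, there is $a>u$ such that
$$s\mu(x)+\lambda(x)\int(e^{sz}-1)J(x,dz)\le0\qquad(x\ge a).$$
So $e^{sX}$ is a supermartingale until $X$ leaves $[a,b)$.

Started at $b$, the process jumps before reaching $b+\varepsilon/2$ with probability tending to one. Its first jump therefore lands below $b-\varepsilon/2$ with probability at least $1-p-o(1)$. From there, by optional stopping, it reaches $b$ before going below $a$ with probability at most $p$. From below $a$ it must pass continuously through $a$, and $P_a(T_b<\tau)\to0$.

Thus $\limsup\gamma(b)\le2p$. Hence $\gamma(b)\to0$, and Proposition 4 applies.

**(d)** At the rings, $L$ is a mean-zero random walk whose steps have a density. By the Chung–Fuchs theorem it visits every interval infinitely often. On each visit to the unit interval immediately upstream of $0$, it drifts through $0$ before the next ring with probability bounded below. So $L$ a.s. crosses $0$ continuously.

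Property (C), which uses only (H1), now gives $\gamma(b)\to1$. Apply Proposition 4(ii). ∎

## 9. Non-geometric limits and failure of convergence

Take $m=-1$ and $\Lambda(dz)=\frac34e^{-|z|}dz$. Then $\psi(s)=-s+\frac{3s^2}{2(1-s^2)}$ and $\theta_*=\frac12$.

**The cluster law.** Overshoots of jumps are standard exponential. Optional stopping of $e^{L_t/2}$ gives $P(S>x)=\frac12e^{-x/2}$ for $x\ge0$. So another upcrossing follows a continuous downcrossing with probability $\frac12$, and follows a jump downcrossing with probability $\frac13$.

Consider the bounded function equal to $\frac12(1-e^{-2x})$ for $x\ge0$ and to $1$ for $x<0$. The generator of $L$ annihilates it on $(0,\infty)$. It is therefore the probability that, from $x>0$, the next downcrossing is a jump. Its average over a standard exponential $x$ is $\frac13$. Hence each upcrossing is followed by another with probability $\frac23\cdot\frac12+\frac13\cdot\frac13=\frac49$.

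Since $D_\theta\{0\}=1/c_\theta=4(1+\theta)/(7+4\theta)$, we obtain
$$q_0(\theta)=\frac{4+2\theta}{7+4\theta},\qquad q_j(\theta)=(1-q_0(\theta))\,\frac59\Big(\frac49\Big)^{j-1}\quad(j\ge1).$$
Different values of $\theta$ give different limits. The cluster law is geometric only when $q_0=\frac59$, that is, when $\theta=\frac12$.

**Realising these limits.** Let $\mu\equiv-1$, and let the jump measure be $\Lambda$ on $(0,\infty)$. From $x\le0$, let the process restart at rate one, at a point with density $f\propto e^{-\varphi}$ on $(0,\infty)$. Here $\varphi$ is Lipschitz, with $\varphi'$ taking values in a compact subset of $(0,\frac12)$. The restarts are regeneration times with finite mean spacing, and (A) and (H1)–(H4) hold.

Let $n(y)$ be the mean number of downcrossings of $y$ by $L$. It is positive and bounded, and it is a constant multiple of $e^{-y/2}$ for $y\ge0$. The downcrossings of $b$ that $x+L$ makes after first entering $(-\infty,0]$ therefore have mean $O(e^{-b/2})$, uniformly in $x$. So, with $C_0$ the restart rate,
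$$\nu_+(b)=C_0\int_0^\infty f(x)\,n(b-x)\,dx+O(e^{-b/2}).$$
If $\varphi'=\theta$ on $[b_k-k,b_k+k]$, dominated convergence gives
$$\frac{\nu_+(b_k+x)}{f(b_k)}\to C_0\,e^{-\theta x}\int e^{\theta y}n(y)\,dy .$$
Thus (R$_\theta$) holds along $(b_k)$, and Theorem 1 has two consequences.

- If $\varphi'\equiv\theta\in(0,\frac12)$, then $M^b$ converges to the non-geometric limit $\Pi[q(\theta)]$.
- If $\varphi'$ alternates between two values on intervals whose lengths tend to infinity, then $M^b$ has two different subsequential limits and does not converge.

All these processes have the same characteristics on $(0,\infty)$. So, unlike in the one-sided case, the characteristics at high levels do not determine the limit, and the tail hypothesis in Theorem 1 cannot be dropped.

## References

1. K. Borovkov, G. Last, On level crossings for a general class of piecewise-deterministic Markov processes, *Adv. Appl. Probab.* 40 (2008). Statements and numbering are quoted from the May 2007 version, arXiv:0705.1863.
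2. K. Borovkov, G. Last, On Rice's formula for stationary multivariate piecewise smooth processes, *J. Appl. Probab.* 49 (2012), 351–363.
3. F. Dalmao, E. Mordecki, Rice formula for processes with jumps and applications, arXiv:1212.5938.
4. H. Rootzén, Maxima and exceedances of stationary Markov chains, *Adv. Appl. Probab.* 20 (1988), 371–390.
5. T. Erhardsson, Compound Poisson approximation for Markov chains using Stein's method, *Ann. Probab.* 27 (1999), 565–596.
6. R. Perfekt, Extremal behaviour of stationary Markov chains with applications, *Ann. Appl. Probab.* 4 (1994), 529–548.
7. S. Resnick, D. Zeber, Clustering of Markov chain exceedances, *Bernoulli* 19 (2013), 1419–1448.
8. C. Klüppelberg, A. Kyprianou, R. Maller, Ruin probabilities and overshoots for general Lévy insurance risk processes, arXiv:math/0503539.
9. P. Griffin, Sample path behavior of a Lévy insurance risk process approaching ruin, under the Cramér–Lundberg and convolution equivalent conditions, arXiv:1309.6973.
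10. D. Denisov, D. Korshunov, V. Wachtel, Harmonic functions and stationary distributions for asymptotically homogeneous transition kernels on $\mathbb Z^+$, arXiv:1312.2201.
11. D. Korshunov, The key renewal theorem for a transient Markov chain, arXiv:0711.2169.
12. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
13. A. Mijatović, V. Vysotsky, Stationary entrance Markov chains, inducing, and level-crossings of random walks, arXiv:1808.05010.
14. J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *Séminaire Brelot–Choquet–Deny, Théorie du potentiel* 4 (1959–60), exposé 5.
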